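\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\NN}{\mathbb{N}}
\newcommand*{\uR}{\underline{\mathbb{R}}}
\newcommand*{\oS}{\overline{S}}
\newcommand*{\mol}{\overline{m}}
\newcommand*{\mul}{\underline{m}}
\newcommand*{\xx}{\mathbf{x}}
\newcommand*{\yy}{\mathbf{y}}
\newcommand*{\ww}{\mathbf{w}}
\newcommand*{\ee}{\mathbf{e}}
\newcommand*{\dd}{\mathbf{d}}
\newcommand*{\ve}{\varepsilon}

\begin{document}

\title[A short proof of a Fenton type minimax theorem]{A short proof of the Fenton type minimax theorem\\ for sum of translates functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the minimax theorem of Farkas, Nagy and R\'ev\'esz for the functions $F(\xx,t)=J(t)+\sum_{i=1}^n\nu_iK(t-x_i)$, where $K$ is a monotone kernel, concave on each side of the origin, and $J$ is an arbitrary field. The inequality ``maximin $\le$ minimax'' comes from comparing two node systems pointwise on one interval, which is selected by a smallest partial sum. The reverse inequality and the existence of equioscillation points follow from the Knaster--Kuratowski--Mazurkiewicz lemma, and we show that even this lemma can be avoided. The comparison also proves the intertwining conjecture of the same authors, for any number of nodes and any field.
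\end{abstract}

\maketitle

\section{Introduction}

Sums of translates were introduced by Fenton \cite{Fenton} as a tool for problems on the growth of entire functions. For the logarithmic kernel, his minimax problem is a weighted form of the extremal problem of Chebyshev. Farkas, Nagy and R\'ev\'esz developed the subject in a series of papers \cite{Torus,Homeo,Minimax,Ural}, and reached a very general minimax theorem for the interval in \cite{FNR}. Our aim is to prove that theorem directly. We begin with its setting, in the notation of \cite{FNR}.

Put $\uR:=\RR\cup\{-\infty\}$, with the order topology. A \emph{kernel function} is a continuous map $K:[-1,1]\to\uR$ that is finite and concave on $(-1,0)$ and on $(0,1)$. It is \emph{strictly concave} if it is so on both intervals, \emph{singular} if $K(0)=-\infty$, and \emph{monotone} if
\begin{equation}\label{M}\tag{M}
K\text{ is non-increasing on }(-1,0)\text{ and non-decreasing on }(0,1).
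\end{equation}
A monotone kernel is finite except possibly at $0$. An \emph{$n$-field function} is an upper bounded map $J:[0,1]\to\uR$ that is finite at more than $n$ points, each of the points $0$ and $1$ counting as one half.

Fix $n\in\NN$ and $\nu_1,\dots,\nu_n>0$. The \emph{node systems} are the points of the simplex
\[
\oS:=\{\xx\in\RR^n:0\le x_1\le\dots\le x_n\le1\},
\]
and we always write $x_0:=0$, $x_{n+1}:=1$. For $\xx\in\oS$, $t\in[0,1]$ and $j=0,\dots,n$ let
\begin{gather*}
f(\xx,t):=\sum_{i=1}^n\nu_iK(t-x_i),\qquad F(\xx,t):=J(t)+f(\xx,t),\\
I_j(\xx):=[x_j,x_{j+1}],\qquad m_j(\xx):=\sup_{t\in I_j(\xx)}F(\xx,t).
\end{gather*}
With $\mol:=\max_jm_j$ and $\mul:=\min_jm_j$, the minimax and maximin values are
\[
M(\oS):=\inf_{\oS}\mol,\qquad m(\oS):=\sup_{\oS}\mul.
\]
The \emph{regularity set} is $Y:=\{\xx\in\oS:\mul(\xx)>-\infty\}$. We call $\ee\in\oS$ an \emph{equioscillation point} if $m_0(\ee)=\dots=m_n(\ee)$.

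Fenton treated concave fields, equal weights, and smooth, strictly concave monotone kernels with a cusp at $0$. He showed that the minimax and maximin problems then have the same unique solution, which is characterized by equioscillation. Singular monotone kernels with upper semicontinuous fields and arbitrary weights were handled in \cite{Minimax}. For the torus and the real line see \cite{Torus,NR} and \cite{Nik}. The result we prove is Theorem 1.3 of \cite{FNR}.\footnote{Statement numbers refer to the arXiv versions.}

\begin{thm}[Farkas, Nagy, R\'ev\'esz]\label{thm:main}
Let $n\in\NN$ and $\nu_1,\dots,\nu_n>0$. For every monotone kernel function $K$ and every $n$-field function $J$ the following hold.
\begin{enumerate}[{\rm(a)}]
\item $M(\oS)=m(\oS)$, and $\mol(\ww)=M(\oS)$ for some $\ww\in\oS$.
\item Every equioscillation point $\ee$ satisfies $\mol(\ee)=M(\oS)$.
\item An equioscillation point exists if $J$ is upper semicontinuous or $K$ is singular.
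\item No $\xx,\yy\in Y$ satisfy $m_j(\xx)>m_j(\yy)$ for all $j=0,\dots,n$.
\end{enumerate}
\end{thm}

We know of no earlier proof besides the one in \cite{FNR}. It starts from the singular case in \cite{Minimax}, which rests on the homeomorphism theorem of \cite{Homeo}. The extra hypotheses are then removed by successive approximations of the nodes, the kernel and the field, with the help of a detailed study of the continuity of the $m_j$. Our proof uses no result from these papers. It has three steps.
\begin{enumerate}[1.]
\item If $j$ minimizes $\sum_{i\le j}\nu_i(y_i-x_i)$, then $m_j(\xx)\le m_j(\yy)$, whatever the field. This gives (d) and $m(\oS)\le M(\oS)$.
\item For upper semicontinuous $J$, the Knaster--Kuratowski--Mazurkiewicz (KKM) lemma produces an equioscillation point.
\item For arbitrary $J$, we apply Step 2 to a restriction of $J$ to a finite set, and get $M(\oS)\le m(\oS)$. For singular $K$ we also apply it to the upper semicontinuous regularization of $J$.
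\end{enumerate}

The main new point is the choice of $j$ in Step 1. Once $j$ is chosen, the inequality needed on either side of $I_j(\xx)$ is a weighted form of the Tomi\'c--Weyl majorization inequality, and we prove it by the classical method of supporting lines and Abel summation; see \cite{Fuchs,MOA}. Its case of two nodes is essentially the interval perturbation lemma \cite[Lemma 3.1]{Minimax}, which is traced there to Fenton and Rankin. Deleting a node common to both systems is a reduction used in \cite{Ural}. Step 2 follows the familiar argument for envy-free division of an interval \cite{Stromquist,Su}. Both changes of field in Step 3 occur in \cite[Section 6]{FNR}: the regularization for the same purpose as here, and the finite restriction for the proof of (d).

\section{Preliminary lemmas}

From now on $K$ is a monotone kernel function. Unless more is stated, $J:[0,1]\to\uR$ is only assumed to be bounded above. All the definitions above make sense in this generality. Note that $f:\oS\times[0,1]\to\uR$ is continuous. Hence $F(\cdot,t)$ is continuous for each fixed $t$, whatever $J$ is.

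\begin{lem}\label{lem:lsc}
The function $\mol$ is lower semicontinuous and attains its infimum on $\oS$. If $J$ is an $n$-field function, this infimum is finite.
\end{lem}

\begin{proof}
The function $\mol=\sup_{t\in[0,1]}F(\cdot,t)$ is a supremum of continuous functions on a compact set. It is bounded above, as $J$ and $K$ are. An $n$-field function is finite at $n+1$ points at least. Given $\xx$, one of these points differs from $x_1,\dots,x_n$, and $F(\xx,\cdot)$ is finite there.
\end{proof}

The KKM lemma \cite{KKM} says that closed subsets $C_0,\dots,C_n$ of a simplex with vertices $v_0,\dots,v_n$ have a common point, provided that each face $\operatorname{conv}\{v_j:j\in A\}$ is contained in $\bigcup_{j\in A}C_j$. The lengths $x_{j+1}-x_j$, $j=0,\dots,n$, are the barycentric coordinates on $\oS$, so we have the following special case.

\begin{lem}[KKM]\label{lem:KKM}
Let $C_0,\dots,C_n\subseteq\oS$ be closed. Suppose that for every $\xx\in\oS$ there is a $j$ with $x_j<x_{j+1}$ and $\xx\in C_j$. Then $C_0\cap\dots\cap C_n\ne\emptyset$.
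\end{lem}

\section{A comparison lemma and the failure of strict majorization}\label{sec:comp}

\begin{lem}[Comparison lemma]\label{lem:comp}
Let $\xx,\yy\in\oS$, and let $d_0,\dots,d_n\ge0$ satisfy
\begin{equation}\label{eq:d}
d_i-d_{i-1}=\nu_i(y_i-x_i)\qquad(i=1,\dots,n).
\end{equation}
If $d_j=0$, then $I_j(\xx)\subseteq I_j(\yy)$ and
\begin{equation}\label{eq:comp}
f(\xx,t)\le f(\yy,t)\qquad\text{for all }t\in I_j(\xx).
\end{equation}
In particular $m_j(\xx)\le m_j(\yy)$. If $K$ is strictly concave and $\xx\ne\yy$, then \eqref{eq:comp} is strict wherever $f(\xx,t)$ is finite.
\end{lem}

\begin{proof}
If $j\ge1$ then $\nu_j(y_j-x_j)=-d_{j-1}\le0$, and if $j<n$ then $\nu_{j+1}(y_{j+1}-x_{j+1})=d_{j+1}\ge0$. Hence $I_j(\xx)\subseteq I_j(\yy)$.

Fix $t\in I_j(\xx)$. If $x_i=y_i$ for some $i\in\{1,\dots,n\}$, then the $i$th terms on the two sides of \eqref{eq:comp} agree, and $d_i=d_{i-1}$. Deleting $x_i,y_i,\nu_i,d_i$, and lowering $j$ by one if $i\le j$, preserves the hypotheses and the relation $t\in I_j(\xx)$. So we may assume that $x_i\ne y_i$ for $i=1,\dots,n$; if no node remains, there is nothing to prove. Then $y_j<x_j$ if $j\ge1$, and $x_{j+1}<y_{j+1}$ if $j<n$. Therefore
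\[
t-x_i\ge0,\quad t-y_i>0\quad(i\le j),\qquad\qquad t-x_i\le0,\quad t-y_i<0\quad(i>j).
\]
Let $c_i$ be the left derivative of $K$ at $t-y_i$ for $i\le j$, and the right derivative there for $i>j$. Put $c_0:=c_{n+1}:=0$. By concavity and \eqref{M} these numbers are finite, and since $t-y_i$ is non-increasing in $i$,
\[
0=c_0\le c_1\le\dots\le c_j,\qquad c_{j+1}\le\dots\le c_n\le c_{n+1}=0.
\]
The points $t-x_i$ and $t-y_i$ lie together in $[0,1]$ or in $[-1,0]$, so concavity gives
\begin{equation}\label{eq:tangent}
K(t-x_i)\le K(t-y_i)+c_i(y_i-x_i).
\end{equation}
Multiplying by $\nu_i$ and summing, we obtain from \eqref{eq:d}
\[
f(\xx,t)-f(\yy,t)\le\sum_{i=1}^nc_i(d_i-d_{i-1})=\sum_{k=0}^n(c_k-c_{k+1})\,d_k\le0,
\]
because $c_k\le c_{k+1}$ and $d_k\ge0$ for $k\ne j$, while $d_j=0$. This is \eqref{eq:comp}. Adding $J(t)$ and taking suprema gives $m_j(\xx)\le m_j(\yy)$.

Under the hypotheses of the last assertion, the deleted terms are finite, at least one node remains, and \eqref{eq:tangent} is strict. Hence so is \eqref{eq:comp}.
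\end{proof}

\begin{prop}\label{prop:nomaj}
For any $\xx,\yy\in\oS$ there is a $j$ with $m_j(\xx)\le m_j(\yy)$. Consequently $m(\oS)\le M(\oS)$.
\end{prop}

\begin{proof}
Let $D_k:=\sum_{i=1}^k\nu_i(y_i-x_i)$ for $k=0,\dots,n$, so that $D_0=0$. Choose $j$ with $D_j$ smallest, and apply Lemma \ref{lem:comp} with $d_k:=D_k-D_j$. We get $\mul(\xx)\le m_j(\xx)\le m_j(\yy)\le\mol(\yy)$.
\end{proof}

\section{Upper semicontinuous fields}\label{sec:usc}

\begin{prop}\label{prop:usc}
If $J:[0,1]\to\uR$ is upper semicontinuous, then there is an equioscillation point.
\end{prop}

\begin{proof}
Now $F$ is upper semicontinuous on $\oS\times[0,1]$, and $\mol$ is lower semicontinuous. So for each $j$ the set
\[
\{(\xx,t)\in\oS\times[0,1]:x_j\le t\le x_{j+1},\ F(\xx,t)\ge\mol(\xx)\}
\]
is compact, and its projection $C_j\subseteq\oS$ is closed. For every $\xx$ the function $F(\xx,\cdot)$ attains its maximum at some $t$. The intervals $I_j(\xx)$ of positive length cover $[0,1]$, so one of them contains $t$, and $\xx\in C_j$ for that $j$. By Lemma \ref{lem:KKM} some $\ee$ lies in every $C_j$. Then $m_j(\ee)=\mol(\ee)$ for all $j$.
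\end{proof}

\section{Arbitrary fields}\label{sec:general}

\begin{prop}\label{prop:reverse}
We have $M(\oS)\le m(\oS)$.
\end{prop}

\begin{proof}
Let $\lambda<M(\oS)$ be real. The open sets $\{\xx\in\oS:F(\xx,t)>\lambda\}$, $t\in[0,1]$, cover $\oS$. Hence there is a finite set $T\subset[0,1]$ such that $\max_{t\in T}F(\xx,t)>\lambda$ for all $\xx\in\oS$. Let $J^T:=J$ on $T$ and $J^T:=-\infty$ elsewhere, and denote the corresponding interval maxima by $m_j^T$. As $J^T$ is upper semicontinuous, it has an equioscillation point $\ee$ by Proposition \ref{prop:usc}. Since $J\ge J^T$,
\[
m_j(\ee)\ge m_j^T(\ee)=\max_{t\in T}F(\ee,t)>\lambda\qquad(j=0,\dots,n).
\]
Thus $m(\oS)>\lambda$.
\end{proof}

\begin{prop}\label{prop:sing}
If $K$ is singular, then there is an equioscillation point.
\end{prop}

\begin{proof}
Let $J^*(t):=\inf_{r>0}\sup\{J(s):s\in[0,1],\ |s-t|<r\}$, and define $F^*$ and $m_j^*$ using this field. The function $J^*$ is upper semicontinuous, so by Proposition \ref{prop:usc} it suffices to show $m_j^*=m_j$. Clearly $m_j^*\ge m_j$. Conversely, let $t\in I_j(\xx)$ with $F^*(\xx,t)>-\infty$. By singularity $t\notin\{x_1,\dots,x_n\}$, so $I_j(\xx)$ is a neighborhood of $t$ in $[0,1]$. Choose $t_k\to t$ with $J(t_k)\to J^*(t)$, allowing $t_k=t$. Then $t_k\in I_j(\xx)$ for large $k$, and $F^*(\xx,t)=\lim_kF(\xx,t_k)\le m_j(\xx)$.
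\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:nomaj} and \ref{prop:reverse} and Lemma \ref{lem:lsc} give (a). For an equioscillation point $\ee$ we have $M(\oS)\le\mol(\ee)=\mul(\ee)\le m(\oS)$, so (b) follows from (a). Propositions \ref{prop:usc} and \ref{prop:sing} give (c), and Proposition \ref{prop:nomaj} contains (d).
\end{proof}

\section{Concluding remarks and an open problem}

The proof of Theorem \ref{thm:main} is complete, and does not depend on what follows.

\subsection*{Intertwining}
For strictly concave monotone kernels and upper semicontinuous fields, it is shown in \cite{Ural} that the interval maxima of two distinct systems in $Y$ intertwine when $n\le3$. Section 2 of that paper conjectures the same for all $n$, and asks whether semicontinuity is needed. The related question whether $\Phi:=(m_1-m_0,\dots,m_n-m_{n-1})$ is injective on $Y$ is raised in \cite[Section 7]{FNR}. For such kernels the comparison lemma settles all three.

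\begin{cor}\label{cor:intertwining}
Let $K$ be a strictly concave monotone kernel function and $J$ any $n$-field function. If $\xx\in Y$ and $\yy\in\oS\setminus\{\xx\}$, then $m_j(\xx)<m_j(\yy)$ for some $j$. Hence for distinct $\xx,\yy\in Y$ there are $j,k$ with $m_j(\xx)<m_j(\yy)$ and $m_k(\xx)>m_k(\yy)$. Moreover, $\Phi$ is injective on $Y$, and there is at most one equioscillation point.
\end{cor}

\begin{proof}
Choose $j$ as in the proof of Proposition \ref{prop:nomaj}. Take a convergent sequence $t_\ell\to t$ in $I_j(\xx)\subseteq I_j(\yy)$ with $F(\xx,t_\ell)\to m_j(\xx)>-\infty$. As $J$ is bounded above, $f(\xx,t)$ is finite. By the continuity of $f$ and the strict form of Lemma \ref{lem:comp},
\[
m_j(\yy)\ge\lim_{\ell\to\infty}F(\yy,t_\ell)=m_j(\xx)+f(\yy,t)-f(\xx,t)>m_j(\xx).
\]
If also $\yy\in Y$, exchanging $\xx$ and $\yy$ gives $k$. Then $m_i(\xx)-m_i(\yy)$ is not constant in $i$, so $\Phi(\xx)\ne\Phi(\yy)$. Finally, equioscillation points belong to $Y$ by Lemma \ref{lem:lsc}, and they are zeros of $\Phi$.
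\end{proof}

\subsection*{Avoiding the KKM lemma}
The KKM lemma is the only result we have quoted beyond basic real analysis, and it was used only for Proposition \ref{prop:usc}. That proposition also follows from Lemma \ref{lem:comp} by an argument in the style of Perron's method. The perturbation below resembles the one used for maximin points in \cite[Section 3]{Minimax}.

\begin{proof}[Second proof of Proposition \ref{prop:usc}]
Write $M:=M(\oS)$ and take $\ww$ with $\mol(\ww)=M$. If $M=-\infty$, then $\ww$ equioscillates. Otherwise fix a real $\lambda<M$. Each set $\{m_k\ge\lambda\}$ is closed, being the projection of the compact set $\{(\xx,t):t\in I_k(\xx),\ F(\xx,t)\ge\lambda\}$.

Fix $C>\nu_1+\dots+\nu_n$. For $\dd=(d_0,\dots,d_n)\in[0,C]^{n+1}$ define $\xx(\dd)\in\RR^n$ by $\nu_i(w_i-x_i(\dd))=d_i-d_{i-1}$. Let $P$ consist of those $\dd$ for which $\xx(\dd)\in\oS$ and, for every $k$,
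\[
d_k=C\qquad\text{or}\qquad m_k(\xx(\dd))\ge\lambda.
\]
The set $P$ is compact and contains $(C,\dots,C)$. Choose $\dd\in P$ with $\sum_kd_k$ smallest, and put $\xx:=\xx(\dd)$. Let $t$ maximize $F(\xx,\cdot)$, so that $F(\xx,t)\ge M>\lambda$. The indices $k$ with $t\in I_k(\xx)$ form a block $A=\{p,\dots,q\}$, where $x_p<t$ if $p\ge1$, and $t<x_{q+1}$ if $q<n$.

Suppose that $d_k>0$ for all $k\in A$. For small $\ve>0$ put $\dd':=\dd-\ve\mathbf 1_A$ and $\xx':=\xx(\dd')$. This moves $x_p$ to the right by $\ve/\nu_p$ if $p\ge1$, moves $x_{q+1}$ to the left by $\ve/\nu_{q+1}$ if $q<n$, and fixes the other nodes. So $\xx'\in\oS$, and for $k\in A$ we still have $t\in I_k(\xx')$ and $F(\xx',t)>\lambda$. For $k\notin A$ we have $d_k'=d_k$, and Lemma \ref{lem:comp}, applied to $\xx$, $\xx'$ and the sequence $\ve\mathbf 1_A$, gives $m_k(\xx)\le m_k(\xx')$. Thus $\dd'\in P$, contrary to minimality.

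Hence $d_k=0$ for some $k\in A$, and Lemma \ref{lem:comp} gives $\mol(\xx)=m_k(\xx)\le m_k(\ww)\le M$. Also $|d_i-d_{i-1}|\le\nu_i$, so every $d_i$ is less than $C$, and therefore $\mul(\xx)\ge\lambda$. The nested compact sets $\{\mul\ge\lambda\}\cap\{\mol\le M\}$, $\lambda<M$, are thus non-empty. Any point of their intersection equioscillates.
\end{proof}

\subsection*{Different kernels}
Sections \ref{sec:usc} and \ref{sec:general} use neither concavity nor \eqref{M} to prove their three propositions. These therefore hold for $J(t)+\sum_iK_i(t-x_i)$ with arbitrary continuous $K_i:[-1,1]\to\uR$, where Proposition \ref{prop:sing} requires $K_i(0)=-\infty$ for all $i$. Lemma \ref{lem:comp}, in contrast, orders the slopes $c_i$ using the fact that they come from a single function. So the problem posed at the end of \cite{FNR}, of extending the theory to different kernels, reduces for Theorem \ref{thm:main} to finding conditions on the $K_i$ that exclude strict majorization. We leave this open.

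\end{document}
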